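\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\p}{\partial}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[A two-point transfer principle]{A two-point transfer principle for nonlocal parabolic Calder\'on problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the passage from nonlocal to local parabolic measurements needs data at only two points of space-time. Let $H_\sigma=\p_t-\nabla\cdot\sigma\nabla$, where $\sigma(t,x)$ is known outside a bounded domain $\Omega$ and is only bounded, measurable and uniformly elliptic in $(-T,T)\times\Omega$. Prescribe a single smooth exterior value for the equation $H_\sigma^su=0$, supported arbitrarily close to a point $(-T,x_0)$. For a generic choice of this value, independent of $\sigma$ and $s$, the infinite-order jet of the response at one exterior point $(T,x_1)$ determines the order $s$ and the full lateral Cauchy data of $H_\sigma$ over the whole interval $(-T,T)$, and conversely. The exterior coefficient is assumed to be locally Lipschitz and constant in some half-space. The latter condition is not needed when $\sigma$ is independent of time. We also show that genericity cannot be omitted in dimensions $n\ge3$, and that no single source has this property for the local equation.
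\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the amount of nonlocal data needed to recover the boundary data of a local parabolic equation. Lin, Lin and Uhlmann \cite{LLU23} proved the following transfer principle for $H_\sigma=\p_t-\nabla\cdot\sigma\nabla$. Suppose that two symmetric, time-independent $C^2$ coefficients agree outside $\Omega$, and that the exterior Dirichlet-to-Neumann (DN) maps of $H_{\sigma_1}^s$ and $H_{\sigma_2}^s$ agree on a cylinder $(-T,T)\times W$. Then $H_{\sigma_1}$ and $H_{\sigma_2}$ have the same Cauchy data on $(-T,T)\times\p\Omega$. The hypothesis involves every exterior value on the cylinder, and the response throughout the time interval.

We prove that both ends of this experiment can be localized at points. One generic source is applied near a point at the initial time, and the response is recorded, to infinite order, at a point at the final time. Nothing is applied or measured in between. Nevertheless the local Cauchy data are determined at \emph{all} intermediate times, even when the coefficient in $\Omega$ depends on time in a merely measurable way. In that generality the solutions are not analytic in time. The information is instead stored in the memory of the fractional operator and in the spatial tails of the heat flow.

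Inverse problems with exterior data go back to Ghosh, Salo and Uhlmann \cite{GSU20}, and one measurement is enough to recover a potential \cite{GRSU20}. For $H_\sigma^s$ with known $\sigma$, lower order terms were recovered in \cite{LLR20,BS22}. Unknown leading coefficients have been treated by reduction to a local boundary problem \cite{GU21,CGRU23,LLU22,LLU23}, and by recovery of the heat kernel \cite{FGKU21,Lin24,FGKRSU25}.

\subsection{Mathematical model and main results}

Let $n\ge2$, and let $\Omega\subset\R^n$ be a bounded Lipschitz domain whose exterior $\Omega_e=\R^n\setminus\overline\Omega$ is connected. Put $I=(-T,T)$ and $A_T=I\times A$ for $A\subset\R^n$. We consider real measurable matrices $\sigma=\sigma(t,x)$, not necessarily symmetric, such that for some $\lambda>0$
\begin{equation}\label{ell}
\sigma\xi\cdot\xi\ge\lambda|\xi|^2,\qquad |\sigma\xi|\le\lambda^{-1}|\xi|\qquad\text{a.e. in }\R^n_T,\ \text{for all }\xi\in\R^n.
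\end{equation}
For $s\in(0,1)$, the problem
\begin{equation}\label{nonlocal}
\begin{cases}
H_\sigma^su=0&\text{in }\Omega_T,\\
u=f&\text{in }(\Omega_e)_T,\\
u=0&\text{for }t\le-T
\end{cases}
\end{equation}
has a unique solution $u_f$ for each $f$ in the energy space $\E(\Omega_e)$ of Section \ref{sec:prelim}. We call $\Lambda_\sigma^sf=H_\sigma^su_f|_{(\Omega_e)_T}$ the \emph{response} to the source $f$.

On the local side, let $\mathcal D_\sigma$ be the space of all $V\in L^2(I;H^1(\Omega))$ with $H_\sigma V=0$ in $\Omega_T$ and $V(-T)=0$. The last condition makes sense because $\p_tV\in L^2(I;H^{-1}(\Omega))$. The conormal derivative of $V$ is the distribution
\[
\langle\sigma\nabla V\cdot\nu,h\rangle=\int_{\Omega_T}(\sigma\nabla V\cdot\nabla h-V\p_th)\,dt\,dx,\qquad h\in C_c^\infty(\R^n_T),
\]
and the full lateral Cauchy data set is
\[
\mathcal C_\sigma=\big\{\big(V|_{(\p\Omega)_T},\ \sigma\nabla V\cdot\nu\big):V\in\mathcal D_\sigma\big\}.
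\]

Fix a ball $B$ with $\overline B\subset\Omega_e$ and a number $0<\varepsilon\le T/2$. Both may be as small as we like. Our sources belong to the Fr\'echet space
\[
\mathcal X=\big\{f\in C^\infty(\R^{1+n}):\operatorname{supp}f\subset[-T,-T+\varepsilon]\times\overline B\big\}.
\]
For $f\in\mathcal X$ the response is continuous on $[0,T]\times\Omega_e$, by Lemma \ref{lem:G}. We say that a function $F$ on this set is \emph{flat} at $(T,x_1)$ if, for every $N$,
\[
F(t,x)=O\big((T-t+|x-x_1|)^N\big)\qquad\text{as }(t,x)\to(T,x_1).
\]
Two coefficients will be compared under the exterior condition
\begin{equation}\label{ext}
\sigma_1=\sigma_2\text{ in }(\Omega_e)_T,\text{ and }\sigma_1\text{ is Lipschitz on }K_T\text{ for each compact }K\subset\Omega_e.
\end{equation}

\begin{theorem}\label{thm:main}
There is a dense $G_\delta$ set $\mathcal G\subset\mathcal X$, depending only on $T$, $B$ and $\varepsilon$, with the following property. Let $s_1,s_2\in(0,1)$, and let $\sigma_1,\sigma_2$ satisfy \eqref{ell} and \eqref{ext}. Assume one of the following:
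\begin{enumerate}[\rm(A)]
\item $\sigma_1$ equals a constant matrix in $\Pi_T$, for some open half-space $\Pi\subset\Omega_e$;
\item $\sigma_1$ and $\sigma_2$ are independent of $t$.
\end{enumerate}
Then, for any $f\in\mathcal G$ and any $x_1\in\Omega_e$, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $\Lambda_{\sigma_1}^{s_1}f-\Lambda_{\sigma_2}^{s_2}f$ is flat at $(T,x_1)$;
\item $s_1=s_2$ and $\mathcal C_{\sigma_1}=\mathcal C_{\sigma_2}$;
\item $s_1=s_2$ and $\Lambda_{\sigma_1}^{s_1}=\Lambda_{\sigma_2}^{s_2}$ on all of $\E(\Omega_e)$.
\end{enumerate}
\end{theorem}

The set $\mathcal G$ is defined explicitly in Section \ref{sec:source}.

\begin{remark}
Case (B), with $\overline B\subset W$ and $x_1\in W$, contains the comparison statement of \cite[Theorem 1.1]{LLU23}. That theorem concerns closures of the Cauchy data sets, and equal sets have equal closures.

If the exterior coefficient is smooth near $(T,x_1)$, up to $t=T$, then so are the responses, and (i) says that they have the same Taylor series at that point. It is then enough that they agree on a fixed neighborhood of $x_1$ at a sequence of instants $t_k\uparrow T$. Indeed, each spatial derivative of their difference at $x_1$ is a smooth function of $t$ whose zeros accumulate at $T$.

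The time range in (ii) is optimal, since by causality the data do not involve $\sigma(t,\cdot)$ for $t\notin I$.
\end{remark}

Every local uniqueness theorem now becomes a theorem about one jet. For time-independent scalar coefficients one may use \cite{CK01}. The result of Feizmohammadi \cite{Fei22} gives the following statement for time-dependent ones. Here a metric on $\overline\Omega$ is \emph{simple} if $\Omega$ is simply connected, $\p\Omega$ is strictly convex, and there are no conjugate points.

\begin{corollary}\label{cor:unique}
In the setting of Theorem \ref{thm:main}, let $\p\Omega$ be smooth, and let $\sigma_j=\gamma_j\Id$ in $\Omega_T$ with $\gamma_j\in C^\infty(\overline I\times\overline\Omega)$. Assume that $\gamma_j(t,\cdot)^{-1}dx^2$ is simple on $\overline\Omega$ for $t\in\overline I$ and $j=1,2$. Then {\rm(i)} implies $\gamma_1=\gamma_2$ in $\Omega_T$.
\end{corollary}

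The next result shows that the theorem is a nonlocal phenomenon, and that not every nonzero source works.

\begin{proposition}\label{prop:limits}
In each of the following cases there is a smooth symmetric $\sigma$ satisfying \eqref{ell}, equal to $\Id$ outside a compact subset of $\Omega_T$, with $\mathcal C_\sigma\ne\mathcal C_{\Id}$ and with the stated property.
\begin{enumerate}[\rm(a)]
\item Given any $f\in\mathcal X$, the local equations $H_\sigma v=f$ and $H_{\Id}v=f$ in $\R^n_T$, with $v(-T)=0$, have the same solution.
\item Given that $n\ge3$, that $\Omega$ is a ball, and that $f\in\mathcal X$ is invariant under the rotations about the line through the centers of $\Omega$ and $B$, one has $\Lambda^s_\sigma f=\Lambda^s_{\Id}f$ for every $s\in(0,1)$.
\end{enumerate}
\end{proposition}

\begin{remark}
Two questions are left open. We do not know whether the half-space condition can be dropped for time-dependent coefficients. It enters only through the backward uniqueness property in Lemma \ref{lem:BU}, and any exterior with that property will do. We also do not know whether the Lipschitz condition in \eqref{ext}, on which our use of unique continuation rests, can be dropped.
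\end{remark}

\subsection{Relation to previous works}

The closest results are \cite{LLU22,LLU23} and their elliptic models \cite{GU21,CGRU23}. They concern time-independent coefficients, a known order, and all sources in an open set. From \cite{LLU23} we keep the final step, a Hahn--Banach density argument, but we use neither the extension problem nor the averaging transform. Fractional powers of parabolic operators with measurable time-dependent coefficients were studied, for the direct problem, in \cite{LN21}.

Several of our ingredients have known antecedents. Applying powers of the local operator to produce a moment problem is the method of \cite{GU21,FGKU21}. The separation of two orders is related to the entanglement principle of \cite{LLY25}, and strong unique continuation for the fractional heat operator was proved in \cite{BG18}. The memory of fractional derivatives has been used to recover time-dependent coefficients of other equations, for example in \cite{KU26}. Lemma \ref{lem:BU} is an elementary case of backward uniqueness in a half-space \cite{ESS04}; see also \cite{MZ01}.

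Encoding many experiments in one train of pulses is the idea of \cite{HLYZ20,KLLY21,LW26}. In those works the coefficients are independent of time, and the pulses are separated by analytic continuation. Here the pulses accumulate at the initial time and are separated by their size, after the memory has been resolved.

\subsection{Outline of the argument}

Let $U_j(t,r)$ be the propagator of $H_{\sigma_j}$, and let $u_j$ be the corresponding solution of \eqref{nonlocal}. Near the observation point the response is a superposition of the resolvents $(H_{\sigma_j}+\mu)^{-1}u_j$, $\mu>0$. Its jet gives all moments of this superposition, and hence
\[
U_1(T,r)u_1(r)=U_2(T,r)u_2(r)\quad\text{in }\Omega_e,\quad\text{for almost every }r\in I.
\]
Just after the initial time the unknown part of $u_j$ is exponentially small relative to $f$. A generic $f$, suitably normalized, approximates every profile in $L^2(B)$ as $r\downarrow-T$. Thus $U_1(T,-T)$ and $U_2(T,-T)$ agree as maps from $L^2(B)$ to $L^2(\Omega_e)$.

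A solution of the heat equation in a half-space that starts from zero cannot return to zero unless it is trivial. Applying this once at each end of the time interval gives
\begin{equation}\label{E}
\begin{gathered}
(U_1(t,r)\phi,\psi)=(U_2(t,r)\phi,\psi)\\
\text{for all }\phi,\psi\in L^2(\Omega_e)\text{ and }-T\le r\le t\le T.
\end{gathered}
\end{equation}
Finally, \eqref{E} is equivalent to $\mathcal C_{\sigma_1}=\mathcal C_{\sigma_2}$, and it implies that the nonlocal DN maps of any common order agree.

\medskip\noindent\textbf{Organization of the article.}
Section \ref{sec:prelim} sets up the direct problem. Section \ref{sec:resolvent} treats the observation point and Section \ref{sec:source} the source. In Section \ref{sec:exterior} we derive \eqref{E}, and in Section \ref{sec:density} we relate it to the Cauchy data. The proofs are completed in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

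We write $(\cdot,\cdot)$ and $\norm\cdot$ for the $L^2$ product and norm, in space or in space-time. Functions in $L^2$ of a subset are extended by zero. The constants $c,C>0$ may change from line to line. When two coefficients are present, the subscript $\sigma_j$ is shortened to $j$.

\subsection{Local parabolic operators}

Extend $\sigma$ by $\Id$ for $t\notin I$. For $F\in L^2(I;H^{-1}(\R^n))$ there is a unique
\[
S_\sigma F\in L^2(I;H^1(\R^n))\cap H^1(I;H^{-1}(\R^n))\subset C(\overline I;L^2(\R^n))
\]
which vanishes at $t=-T$ and solves $H_\sigma S_\sigma F=F$, and $S_\sigma$ is bounded \cite[Chapter XVIII]{DL92}. The adjoint $S_\sigma^*$ inverts $H_\sigma^*=-\p_t-\nabla\cdot\sigma^{\mathsf T}\nabla$ with zero data at $t=T$. The propagators $U_\sigma(t,r)$, $r\le t$, are contractions of $L^2(\R^n)$. They and their adjoints are strongly continuous in $(t,r)$.

Let $p(\tau,x)$ be the Gauss kernel. By \cite{Aro68}, the kernel $p_\sigma(t,x;r,y)$ of $U_\sigma(t,r)$ has integral one in $x$ and in $y$, and
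\begin{equation}\label{gauss}
C^{-1}p(\tau/C,x-y)\le p_\sigma(t,x;r,y)\le Cp(C\tau,x-y),\qquad \tau=t-r>0.
\end{equation}

We use the following space-like unique continuation theorem \cite{AV04,Fer03,EFV06}.

\begin{theorem}\label{thm:UCP}
Let $O\subset\R^n$ be open and connected. Let $\sigma$ satisfy \eqref{ell} and be Lipschitz on $(t_0,t_1)\times K$ for each compact $K\subset O$. Let $z\in L^2(t_0,t_1;H^1_{\rm loc}(O))$ solve $H_\sigma z=0$. If $z(t_1,\cdot)$ vanishes to infinite order at a point of $O$, then $z(t_1,\cdot)=0$ in $O$.
\end{theorem}

Here $z$ is continuous up to $t=t_1$. The cited papers treat symmetric principal parts with bounded lower order terms. This covers our case, since the antisymmetric part of $\sigma$ contributes a locally bounded drift.

\subsection{Nonlocal parabolic operators and function spaces}

On $L^2(\R^n_T)$ consider the strongly continuous contraction semigroup
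\[
P_\tau u(t)=U_\sigma(t,t-\tau)u(t-\tau),\qquad u(r):=0\text{ for }r\le-T.
\]
Its generator is $-H_\sigma$, and $P_\tau=0$ for $\tau\ge2T$. With $c_s=s/\Gamma(1-s)$, Balakrishnan's formula for $H_\sigma^s$ takes the weak form
\[
\cE(u,v)=\langle H_\sigma^su,v\rangle=c_s\int_0^\infty(u-P_\tau u,v)\,\frac{d\tau}{\tau^{1+s}}.
\]
The inverse of $H_\sigma^s$ is the bounded operator $R=\Gamma(s)^{-1}\int_0^{2T}\tau^{s-1}P_\tau\,d\tau$.

Let $\E$ be the space of $u\in L^2(\R^n_T)$ for which
\[
\norm u_\E^2=\int_{\R^{1+n}}(1+|\rho|+|\xi|^2)^s|\widehat u(\rho,\xi)|^2\,d\rho\,d\xi<\infty.
\]
For an open set $A\subset\R^n$, let $\E(A)$ be the closed subspace of functions that vanish a.e.\ outside $A_T$. Since $s/2<1/2$, indicator functions of time intervals are bounded multipliers on $\E$.

\begin{lemma}\label{lem:form}
The form $\cE$ is bounded and coercive on $\E$. If $u\in\E$ vanishes outside a time interval of length $\delta$, then
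\begin{equation}\label{poincare}
\cE(u,u)\ge\frac{\delta^{-s}}{\Gamma(1-s)}\norm u^2.
\end{equation}
For $\varphi\in L^2(\R^n_T)$ one has $R^*\varphi\in\E$, and
\begin{equation}\label{inverse}
\cE(u,R^*\varphi)=(u,\varphi)\qquad\text{for all }u\in\E.
\end{equation}
\end{lemma}

\begin{proof}
Since $p_\sigma$ has integral one in each space variable,
\[
(u-P_\tau u,u)=\frac12\int_\R\iint p_\sigma(t,x;t-\tau,y)\,|u(t,x)-u(t-\tau,y)|^2\,dx\,dy\,dt\ \ge0.
\]
If $p_\sigma$ is replaced by $p(a\tau,x-y)$, Plancherel's theorem turns $\cE(u,u)$ into a multiple of $\int\operatorname{Re}(i\rho+a|\xi|^2)^s|\widehat u|^2$. By \eqref{gauss}, $\cE(u,u)$ is therefore comparable to $\int(|\rho|+|\xi|^2)^s|\widehat u|^2$ for every $u\in L^2(\R^n_T)$. Inequality \eqref{poincare} holds because $(P_\tau u,u)=0$ for $\tau>\delta$. Taking $\delta=2T$, we see that $\cE(u,u)$ is comparable to $\norm u_\E^2$.

By Sz.-Nagy's dilation theorem \cite[Chapter I]{SNF}, there is a self-adjoint operator $Q$ on a larger Hilbert space such that $(P_\tau u,v)=(e^{-i\tau Q}u,v)$ for $\tau\ge0$. The spectral theorem gives $\cE(u,u)=\cos(\pi s/2)\norm{|Q|^{s/2}u}^2$. Since $\int_0^\infty|1-e^{-i\tau\rho}|\tau^{-1-s}d\tau=C|\rho|^s$, it also gives
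\[
\int_0^\infty|(u-P_\tau u,v)|\,\frac{d\tau}{\tau^{1+s}}\le C\norm{|Q|^{s/2}u}\,\norm{|Q|^{s/2}v}.
\]
This proves boundedness.

If $\varphi$ lies in the domain of the generator of $P_\tau^*$, then so does $v=R^*\varphi$. Hence $(v-P_\tau v,v)=O(\tau)$, so that $v\in\E$, and \eqref{inverse} is Balakrishnan's formula for $(H_\sigma^*)^sv=\varphi$. Coercivity now gives $\norm{R^*\varphi}_\E\le C\norm\varphi$, and the general case follows by density.
\end{proof}

\subsection{Well-posedness}

By the Lax--Milgram lemma, for $f\in\E(\Omega_e)$ there is a unique $u_f\in f+\E(\Omega)$ such that $\cE(u_f,\cdot)=0$ on $\E(\Omega)$. This is our solution of \eqref{nonlocal}, and $\langle\Lambda_\sigma^sf,g\rangle=\cE(u_f,g)$ for $g\in\E(\Omega_e)$. Since $\Omega$ is Lipschitz, $C_c^\infty(\Omega_T)$ is dense in $\E(\Omega)$. For time-independent $\sigma$ the definition therefore agrees, for $t<T$, with the one in \cite{BS22,LLU23}.

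\section{The resolvent transform and the observation point}\label{sec:resolvent}

For $f\in\mathcal X$, $u=u_f$ and $\mu>0$, define
\begin{equation}\label{G}
G_\mu(t)=\int_{-T}^te^{-\mu(t-r)}U_\sigma(t,r)u(r)\,dr.
\end{equation}
This is the energy solution of $(H_\sigma+\mu)G_\mu=u$ with $G_\mu(-T)=0$. Since $u=0$ in $(-T/2,T)\times\Omega_e$,
\begin{equation}\label{Geq}
H_\sigma G_\mu=-\mu G_\mu\qquad\text{in }(-T/2,T)\times\Omega_e.
\end{equation}

\begin{lemma}\label{lem:G}
For each compact $K\subset\Omega_e$ there are $\beta,c,C>0$, independent of $\mu$, such that
\begin{equation}\label{Gest}
\norm{G_\mu}_{C^\beta([0,T]\times K)}+\norm{\nabla G_\mu}_{L^2((0,T)\times K)}\le Ce^{-c\sqrt\mu}.
\end{equation}
Moreover,
\begin{equation}\label{response}
\Lambda_\sigma^sf=-\frac{\sin\pi s}{\pi}\int_0^\infty\mu^sG_\mu\,d\mu\qquad\text{in }(0,T)\times\Omega_e.
\end{equation}
\end{lemma}

\begin{proof}
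Let $K'\subset\Omega_e$ be a compact neighborhood of $K$. For $t\in(-T/4,T]$, $x\in K'$ and a.e.\ $r<t$, we have
\begin{equation}\label{Y}
|U_\sigma(t,r)u(r)(x)|\le Ce^{-c/(t-r)}\norm{u(r)}.
\end{equation}
This follows from \eqref{gauss}: either $r\le-T/2$, in which case $t-r\ge T/4$, or $u(r)$ is supported in $\overline\Omega$, which has positive distance from $K'$. As $\mu\tau+c/\tau\ge2\sqrt{c\mu}$, we obtain $|G_\mu|\le Ce^{-c\sqrt\mu}$ on $(-T/4,T]\times K'$.

Now apply Caccioppoli's inequality and the De Giorgi--Nash estimate \cite[Chapter III]{LSU68} to \eqref{Geq}, with $-\mu G_\mu$ as a bounded right-hand side. These estimates hold up to the top of the cylinder and cost a factor $1+\mu$. This gives \eqref{Gest} with a smaller $c$.

For $g\in C_c^\infty((0,T)\times\Omega_e)$ we have $(u,g)=0$, and so
\[
\cE(u,g)=-c_s\int_0^\infty(P_\tau u,g)\,\frac{d\tau}{\tau^{1+s}}.
\]
Insert $c_s\tau^{-1-s}=\pi^{-1}\sin(\pi s)\int_0^\infty\mu^se^{-\mu\tau}d\mu$ and use Fubini's theorem, which is justified by \eqref{Y}. This gives \eqref{response}.
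\end{proof}

If $\sigma$ is smooth near $(T,x_1)$, interior regularity bounds each derivative of $G_\mu$ there by $Ce^{-c\sqrt\mu}$ in the same way. The response is then smooth near that point, as stated in the introduction.

\begin{lemma}\label{lem:flat}
Let $O$ be a ball centered at $x_1$, and let $\sigma$ be Lipschitz on $(0,T)\times O$. Suppose that $M,M'\in C^\beta([0,T]\times O)$ and $H_\sigma M=M'$ in the weak sense. If $M$ is flat at $(T,x_1)$, then so is $M'$.
\end{lemma}

\begin{proof}
Let $X=(t,x)$, $t\le T$, have small distance $\rho>0$ from $(T,x_1)$. Let $m\ge1$ and $\delta=\rho^m$. Choose a mollifier $\varphi\ge0$ of integral one at scale $\delta$, supported at times less than $t$ and within distance $\delta$ of $X$. Since $\sigma$ is Lipschitz, $\norm{H_\sigma^*\varphi}_{L^1}\le C\delta^{-2}$. Therefore, for every $N$,
\[
|M'(X)|\le C\delta^\beta+\Big|\int M\,H_\sigma^*\varphi\Big|\le C\rho^{m\beta}+C_N\rho^{N-2m}.
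\]
Choose first $m$ and then $N$ large.
\end{proof}

From now on, $u_j$ denotes the solution of \eqref{nonlocal} for $\sigma_j$, $s_j$ and a common source $f$.

\begin{proposition}\label{prop:memory}
Assume \eqref{ell} and \eqref{ext}. Let $f\in\mathcal X$ satisfy condition {\rm(i)} of Theorem \ref{thm:main}. For $\psi\in C_c^\infty(\Omega_e)$ put
\[
y_j(r)=(U_j(T,r)u_j(r),\psi),\qquad r\in I.
\]
Then $y_1=y_2$ a.e. If $s_1\ne s_2$, then $y_1=y_2=0$ a.e.
\end{proposition}

\begin{proof}
Write $H$ for the common operator in $(\Omega_e)_T$, and $G_\mu^j$ for the functions \eqref{G}. Put $b_j=\pi^{-1}\sin\pi s_j$ and
\[
h_\mu=b_1\mu^{s_1}G^1_\mu-b_2\mu^{s_2}G^2_\mu,\qquad M_k=\int_0^\infty\mu^kh_\mu\,d\mu,\quad k=0,1,2,\dots
\]
on $[0,T]\times\Omega_e$.

\smallskip\noindent\emph{Step 1. The moments are flat.}
By \eqref{Gest} and \eqref{Geq}, each $M_k$ is locally H\"older continuous, has locally finite energy, and satisfies $HM_k=-M_{k+1}$. By \eqref{response}, $-M_0$ is the difference of the two responses, so it is flat at $(T,x_1)$. Lemma \ref{lem:flat} and induction show that every $M_k$ is flat there.

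\smallskip\noindent\emph{Step 2. The moments vanish on the final slice.}
By \eqref{Geq}, $H(e^{\mu t}h_\mu)=0$ in $(0,T)\times\Omega_e$. Hence
\[
\widetilde M_k(t,x)=\int_0^\infty\mu^ke^{-\mu(T-t)}h_\mu(t,x)\,d\mu
\]
solves $H\widetilde M_k=0$ there. By \eqref{Gest}, it belongs to $L^2(0,T;H^1_{\rm loc}(\Omega_e))$ and is continuous up to $t=T$, where it equals $M_k(T,\cdot)$. Step 1 and Theorem \ref{thm:UCP} give $M_k(T,\cdot)=0$ in $\Omega_e$.

\smallskip\noindent\emph{Step 3. The moment problem.}
The continuous function $h(\mu)=(h_\mu(T),\psi)$ is $O(e^{-c\sqrt\mu})$, and $\int_0^\infty\mu^kh\,d\mu=0$ for all $k\ge0$. Thus the even function $\xi\mapsto|\xi|h(\xi^2)$ decays exponentially on $\R$ and all its moments vanish. Its Fourier transform is holomorphic in a strip and vanishes to infinite order at the origin. Hence $h=0$. By \eqref{G}, this means that
\[
b_1\mu^{s_1}Y_1(\mu)=b_2\mu^{s_2}Y_2(\mu)\quad(\mu>0),\qquad Y_j(\mu)=\int_Ie^{-\mu(T-r)}y_j(r)\,dr.
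\]
The functions $Y_j$ are entire. If $s_1=s_2$, they coincide. If $s_1\ne s_2$, then $s_1-s_2$ is not an integer, and comparing orders of vanishing at $\mu=0$ forces $Y_1=Y_2=0$. Injectivity of the Laplace transform concludes the proof.
\end{proof}

\section{Generic sources}\label{sec:source}

Fix $\chi\in C_c^\infty((1/2,1))$ with $\chi\ge0$ and $\int\chi=1$. Put
\[
I_\delta=(-T,-T+\delta),\qquad\chi_\delta(t)=\delta^{-1}\chi\big((t+T)/\delta\big),\qquad\norm\cdot_\delta=\norm\cdot_{L^2(I_\delta\times\R^n)}.
\]
Fix also a countable set $\mathcal F\subset C_c^\infty(B)$ that is dense in $L^2(B)$. We define $\mathcal G$ as the set of $f\in\mathcal X$ such that, for all $\phi\in\mathcal F$ and $N\in\N$,
\begin{equation}\label{rich}
\norm{af-\chi_\delta\otimes\phi}_\delta<\delta^N\qquad\text{for some }a\in\R\text{ and }0<\delta<\min(\varepsilon,1/N).
\end{equation}
For example, $\mathcal G$ contains $\sum_ka_k\,\chi_{2^{-k}\varepsilon}\otimes\phi_k$ if the sequence $(\phi_k)$ runs through each element of $\mathcal F$ infinitely often and the numbers $a_k>0$ decrease fast enough.

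\begin{lemma}\label{lem:baire}
The set $\mathcal G$ is a dense $G_\delta$ subset of $\mathcal X$.
\end{lemma}

\begin{proof}
For fixed $\phi$ and $N$, condition \eqref{rich} is open. By Baire's theorem it suffices to show that it is dense. Let $\theta$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Every $f\in\mathcal X$ vanishes to infinite order at $t=-T$, so $f_\delta=\theta((t+T)/\delta)f$ tends to $f$ in $\mathcal X$ as $\delta\to0$. For small $\delta$, the function $f_\delta+a^{-1}\chi_\delta\otimes\phi$ satisfies \eqref{rich} with left-hand side zero, and it tends to $f_\delta$ as $a\to\infty$.
\end{proof}

\begin{lemma}\label{lem:small}
For $f\in\mathcal X$ and $0<\delta<\varepsilon$, one has $\norm{u_f-f}_\delta\le Ce^{-c/\delta}\norm f_\delta$, with $c$ and $C$ independent of $f$ and $\delta$.
\end{lemma}

\begin{proof}
Let $w=\mathbf 1_{I_\delta}(u_f-f)\in\E(\Omega)$ and $f'=\mathbf 1_{I_\delta}f$. On $I_\delta$, the function $P_\tau u_f$ depends only on the restriction of $u_f$ to $I_\delta$. Hence
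\[
0=\cE(u_f,w)=\cE(w,w)+\cE(f',w).
\]
We have $(f',w)=0$, and $(P_\tau f',w)=0$ for $\tau>\delta$. Since $\operatorname{dist}(B,\Omega)>0$, the bound \eqref{gauss} gives $|(P_\tau f',w)|\le Ce^{-c/\tau}\norm{f'}\norm w$. Together with \eqref{poincare}, this yields
\[
\delta^{-s}\norm w^2\le C\norm{f'}\norm w\int_0^\delta e^{-c/\tau}\frac{d\tau}{\tau^{1+s}}.
\]
The claim follows after decreasing $c$.
\end{proof}

In case (B) we write $L_j=-\nabla\cdot\sigma_j\nabla$. This operator is associated with a closed sectorial form, so $U_j(t,r)=e^{-(t-r)L_j}$ is an analytic semigroup.

\begin{proposition}\label{prop:endpoints}
Assume \eqref{ell} and \eqref{ext}. Let $f\in\mathcal G$ satisfy condition {\rm(i)} of Theorem \ref{thm:main}. Then $s_1=s_2$, and
\begin{equation}\label{endpoints}
U_1(T,-T)\phi=U_2(T,-T)\phi\quad\text{in }\Omega_e,\qquad\phi\in L^2(B).
\end{equation}
In case {\rm(B)}, moreover, $e^{-\tau L_1}\phi=e^{-\tau L_2}\phi$ in $\Omega_e$ for all $\tau>0$ and $\phi\in L^2(B)$.
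\end{proposition}

\begin{proof}
Fix $\phi\in\mathcal F$ and $\psi\in C_c^\infty(\Omega_e)$. For each $N$ choose $a_N$ and $\delta_N$ as in \eqref{rich}. These numbers do not depend on $j$, and $\norm{a_Nf}_{\delta_N}\le C\delta_N^{-1/2}$. By Lemma \ref{lem:small}, for every fixed $m$,
\[
\norm{a_Nu_j-\chi_{\delta_N}\otimes\phi}_{\delta_N}\le\delta_N^N+C\delta_N^{-1/2}e^{-c/\delta_N}=O(\delta_N^m)\qquad\text{as }N\to\infty.
\]
Pair this with $U_j(T,r)^*\psi$, and put $q_j(r)=(U_j(T,r)\phi,\psi)$. In the notation of Proposition \ref{prop:memory}, we obtain
\begin{equation}\label{pulse}
a_N\int_{I_{\delta_N}}y_j(r)\,dr=\int\chi_{\delta_N}(r)q_j(r)\,dr+O(\delta_N^m).
\end{equation}
Since $q_j$ is continuous, the right-hand side tends to $q_j(-T)$.

If $s_1\ne s_2$, then $y_1=0$. By density, $(U_1(T,-T)\phi,\psi)=0$ for all $\phi\in L^2(B)$ and all $\psi \in C_c^\infty(\Omega_e)$. This contradicts the lower bound in \eqref{gauss}. Hence $s_1=s_2$. Since $y_1=y_2$, we also get $q_1(-T)=q_2(-T)$, and \eqref{endpoints} follows by density.

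In case (B), the function $q=q_1-q_2$ is real analytic on $(-\infty,T)$. By \eqref{pulse}, $\int\chi_{\delta_N}q=O(\delta_N^m)$ for every $m$. If $q$ had a first nonzero Taylor term $\alpha(r+T)^l$ at $-T$, this integral would be asymptotic to $\alpha\delta_N^l\int\chi(\tau)\tau^l\,d\tau$. That is impossible, because $\chi\ge0$. Hence $q\equiv0$, which proves the last assertion.
\end{proof}

\section{The local equation in the exterior}\label{sec:exterior}

We now pass from the two endpoint times to all intermediate times.

\begin{lemma}\label{lem:BU}
Assume \eqref{ell}, \eqref{ext} and {\rm(A)}, and let $-T\le t_0<t_1\le T$. Suppose that
\[
z\in C([t_0,t_1];L^2(\R^n))\cap L^2(t_0,t_1;H^1(\R^n))
\]
solves $H_{\sigma_1}z=0$ in $(t_0,t_1)\times\Omega_e$. If $z(t_0)=0$ in $\Omega_e$ and $z(t_1)=0$ in a nonempty open subset of $\Omega_e$, then $z=0$ in $[t_0,t_1]\times\Omega_e$. The same holds for $H^*_{\sigma_1}$, with the roles of $t_0$ and $t_1$ exchanged.
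\end{lemma}

\begin{proof}
By Theorem \ref{thm:UCP}, $z(t_1)=0$ in $\Omega_e$. The antisymmetric part of a constant matrix does not affect the equation. After an affine change of the space variables, we may thus assume that $\Pi=\{x_n>0\}$ and that $\p_tz=\Delta z$ there. The function
\[
Z(\zeta)=\int_{t_0}^{t_1}e^{\zeta t}z(t)\,dt
\]
is entire in $\zeta$, with values in $L^2(\Pi)$. Since $z$ vanishes in $\Pi$ at both endpoints, $(\Delta+\zeta)Z(\zeta)=0$ in $\Pi$.

Let $\widetilde Z$ be the Fourier transform of $Z$ in $x'=(x_1,\dots,x_{n-1})$. For fixed real $\zeta$ and a.e.\ $\xi'$, the function $\widetilde Z(\zeta,\xi',\cdot)\in L^2(0,\infty)$ solves
\[
\p_{x_n}^2\widetilde Z+(\zeta-|\xi'|^2)\widetilde Z=0.
\]
If $|\xi'|^2<\zeta$, this equation has no nonzero solution in $L^2(0,\infty)$. For each $\rho>0$, the entire function $\mathbf 1_{\{|\xi'|<\rho\}}\widetilde Z(\zeta)$ therefore vanishes for $\zeta>\rho^2$, and hence identically. Thus $Z=0$, and $z=0$ in $[t_0,t_1]\times\Pi$.

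Theorem \ref{thm:UCP}, applied at each time in $(t_0,t_1]$, now gives $z=0$ in $[t_0,t_1]\times\Omega_e$. The assertion for $H^*_{\sigma_1}$ follows by reversing time.
\end{proof}

\begin{proposition}\label{prop:E}
Under the hypotheses of Theorem \ref{thm:main}, condition {\rm(i)} implies $s_1=s_2$ and \eqref{E}.
\end{proposition}

\begin{proof}
Proposition \ref{prop:endpoints} gives $s_1=s_2$.

Assume (A), and let $\phi\in L^2(B)$. The function $z(t)=(U_1(t,-T)-U_2(t,-T))\phi$ solves the common equation in $(\Omega_e)_T$. It vanishes at $t=-T$, and by \eqref{endpoints} it vanishes in $\Omega_e$ at $t=T$. Lemma \ref{lem:BU} gives $z=0$ in $\overline I\times\Omega_e$.

Now fix $t\in(-T,T]$ and $\psi\in L^2(\Omega_e)$. The function
\[
z'(r)=(U_1(t,r)^*-U_2(t,r)^*)\psi
\]
solves the common adjoint equation in $(-T,t)\times\Omega_e$, and $z'(t)=0$. For all $\phi\in L^2(B)$ we have $(z'(-T),\phi)=(\psi,z(t))=0$. Thus $z'(-T)=0$ in $B$. The adjoint form of Lemma \ref{lem:BU} gives $z'=0$ in $[-T,t]\times\Omega_e$, which is \eqref{E}.

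Assume (B), and let $\psi\in L^2(\Omega_e)$. By Proposition \ref{prop:endpoints} and duality, $(e^{-\tau L_1^*}-e^{-\tau L_2^*})\psi$ vanishes in $B$ for every $\tau>0$. In $(0,\infty)\times\Omega_e$ it solves the parabolic equation with coefficient $\sigma_1^{\mathsf T}$. By Theorem \ref{thm:UCP} it vanishes there, which is again \eqref{E}.
\end{proof}

\section{Density approach}\label{sec:density}

No regularity of the coefficients is used in this section.

\begin{lemma}\label{lem:density}
Let $\sigma$ satisfy \eqref{ell}. The functions $S_\sigma F|_{\Omega_T}$, $F\in C_c^\infty((\Omega_e)_T)$, are dense in $\mathcal D_\sigma$ for the norm of $L^2(I;H^1(\Omega))$.
\end{lemma}

\begin{proof}
Let $\Psi$ be a bounded linear functional on $L^2(I;H^1(\Omega))$ that annihilates these functions. By the Hahn--Banach theorem it suffices to show that $\Psi(V)=0$ for all $V\in\mathcal D_\sigma$. Composing with restriction to $\Omega$, regard $\Psi$ as an element of $L^2(I;H^{-1}(\R^n))$, and put $y=S_\sigma^*\Psi$. Then $(y,F)=\Psi(S_\sigma F)=0$ for all $F$ as above. Hence $y=0$ in $(\Omega_e)_T$. Since $\Omega$ is Lipschitz, $y\in L^2(I;H_0^1(\Omega))$.

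Extend $V$ by zero for $t<-T$, and put $V_\delta(t)=\delta^{-1}\int_{t-\delta}^tV(r)\,dr$. Then $V_\delta\in H^1(I;H^1(\Omega))$ and $V_\delta(-T)=0$. As $\delta\to0$, we have $V_\delta\to V$ in $L^2(I;H^1(\Omega))$. Because $V(-T)=0$, we also have $\p_tV_\delta\to\p_tV$ in $L^2(I;H^{-1}(\Omega))$. Test the equation for $y$ with a Sobolev extension of $V_\delta$ in the space variable. Using $y(T)=0$, we obtain
\[
\Psi(V_\delta)=\int_I\langle\p_tV_\delta,y\rangle\,dt+\int_{\Omega_T}\sigma\nabla V_\delta\cdot\nabla y\,dt\,dx.
\]
In the limit this gives $\Psi(V)=\langle H_\sigma V,y\rangle=0$.
\end{proof}

\begin{proposition}\label{prop:cauchy}
Let $\sigma_1,\sigma_2$ satisfy \eqref{ell} and agree in $(\Omega_e)_T$. Then $\mathcal C_{\sigma_1}=\mathcal C_{\sigma_2}$ if and only if \eqref{E} holds.
\end{proposition}

\begin{proof}
By Duhamel's formula and strong continuity, \eqref{E} is equivalent to
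\begin{equation}\label{ES}
S_1F=S_2F\quad\text{in }(\Omega_e)_T\qquad\text{for all }F\in C_c^\infty((\Omega_e)_T).
\end{equation}
For $V\in\mathcal D_{\sigma_1}$ define
\[
Z[V]=S_2\nabla\cdot\big(\mathbf 1_\Omega(\sigma_2-\sigma_1)\nabla V\big).
\]
This depends continuously on $V\in L^2(I;H^1(\Omega))$, and $Z[S_1F|_{\Omega_T}]=S_2F-S_1F$. If a function $Z\in L^2(I;H^1(\R^n))$ vanishes in $(\Omega_e)_T$, the differential equation defining $Z[V]$ can be written for $Z$ as
\begin{equation}\label{glue}
\int_{\Omega_T}\big(\sigma_2\nabla(V+Z)\cdot\nabla h-(V+Z)\p_th\big)=\int_{\Omega_T}\big(\sigma_1\nabla V\cdot\nabla h-V\p_th\big)
\end{equation}
for all $h\in C_c^\infty(\R^n_T)$.

Assume \eqref{ES}. By Lemma \ref{lem:density}, $Z=Z[V]$ vanishes in $(\Omega_e)_T$ for every $V\in\mathcal D_{\sigma_1}$. Thus $V+Z$ has the same lateral trace as $V$. By \eqref{glue}, it belongs to $\mathcal D_{\sigma_2}$ and has the same conormal derivative. Hence $\mathcal C_{\sigma_1}\subset\mathcal C_{\sigma_2}$, and equality follows by symmetry.

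Conversely, assume $\mathcal C_{\sigma_1}=\mathcal C_{\sigma_2}$. Let $V=S_1F|_{\Omega_T}$, and choose $V'\in\mathcal D_{\sigma_2}$ with the same Cauchy data. Then $Z=\mathbf 1_\Omega(V'-V)$ belongs to $L^2(I;H^1(\R^n))$ and satisfies \eqref{glue}. Hence $\p_tZ\in L^2(I;H^{-1}(\R^n))$ and $Z\in C(\overline I;L^2(\R^n))$. Its initial value vanishes in $\Omega$ and in $\Omega_e$, so it is zero. By uniqueness, $Z=Z[V]=S_2F-S_1F$. This proves \eqref{ES}.
\end{proof}

\section{Proofs of main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The set $\mathcal G$ is a dense $G_\delta$ by Lemma \ref{lem:baire}. Propositions \ref{prop:E} and \ref{prop:cauchy} show that (i) implies (ii), and (iii) clearly implies (i).

Assume (ii), so that \eqref{E} holds by Proposition \ref{prop:cauchy}. Let $g\in\E(\Omega_e)$, and let $v_1$ solve \eqref{nonlocal} for $\sigma_1$ with exterior value $g$. The functional $\ell=\cE_1(v_1,\cdot)$ is bounded on $\E$ and vanishes on $\E(\Omega)$. By Lemma \ref{lem:form}, there is a unique $v_2\in\E$ with $\cE_2(v_2,\cdot)=\ell$.

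Let $\varphi\in L^2((\Omega_e)_T)$. We have
\[
R_j^*\varphi(r)=\frac1{\Gamma(s)}\int_r^T(t-r)^{s-1}U_j(t,r)^*\varphi(t)\,dt,\qquad s=s_1=s_2.
\]
By \eqref{E}, the difference $R_1^*\varphi-R_2^*\varphi$ vanishes in $(\Omega_e)_T$, so it lies in $\E(\Omega)$. By \eqref{inverse},
\[
(v_1-v_2,\varphi)=\ell(R_1^*\varphi-R_2^*\varphi)=0.
\]
Thus $v_2=g$ in $(\Omega_e)_T$, and $v_2$ solves \eqref{nonlocal} for $\sigma_2$. Both responses equal the restriction of $\ell$ to $\E(\Omega_e)$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:unique}]
Theorem \ref{thm:main} gives $\mathcal C_{\sigma_1}=\mathcal C_{\sigma_2}$. An element of $\mathcal D_{\sigma_j}$ is determined by its lateral trace. Hence the two local DN maps agree on all Dirichlet data in $H^{3/4,3/2}((\p\Omega)_T)$ that vanish at $t=-T$. By \cite[Theorem 1.2]{Fei22}, applied with unit heat capacity, this equality determines a smooth positive scalar conductivity under the stated simplicity assumption.
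\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:limits}]
Let $A$ be a nonzero, smooth, symmetric and nonnegative matrix function with compact support in $\Omega_T$. Put $\sigma_\kappa=\Id+\kappa A$, with propagator $U_\kappa$. We claim that $\mathcal C_{\sigma_\kappa}\ne\mathcal C_{\Id}$ for all small $\kappa>0$.

Suppose that equality holds along a sequence $\kappa\to0$. For $\phi,\psi\in C_c^\infty(\Omega_e)$, Proposition \ref{prop:cauchy} and Duhamel's formula give
\[
0=\big((U_0(T,-T)-U_\kappa(T,-T))\phi,\psi\big)=\kappa\int_{\Omega_T}A\,\nabla U_\kappa(t,-T)\phi\cdot\nabla U_0(T,t)^*\psi\,dt\,dx.
\]
Divide by $\kappa$ and pass to the limit, using the energy estimate. We obtain
\[
\int_{\Omega_T}A(t,x)\nabla_xp(t+T,x-y)\cdot\nabla_xp(T-t,x-y')\,dt\,dx=0,\qquad y,y'\in\Omega_e.
\]
The left-hand side is real analytic in $(y,y')\in\R^{2n}$, so it vanishes identically. Multiplying by $y_iy_i'$ and integrating gives $\int A_{ii}=0$ for each $i$. Hence $A=0$, a contradiction. This proves the claim.

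For (a), let $v=S_{\Id}f$, which is smooth. Since $n\ge2$, there is a smooth nonvanishing vector field $e$ on some nonempty open subset of $\Omega_T$ with $e\cdot\nabla v=0$. Take $A=\eta\,e\otimes e$, where $\eta\ge0$ is a nonzero test function supported in that subset. Then $\sigma_\kappa\nabla v=\nabla v$, so that $S_{\sigma_\kappa}f=v$.

For (b), let $e$ be the vector field generating a one-parameter group of rotations about the given line. Take $A=\eta\,e\otimes e$ with $0\le\eta\in C_c^\infty(\Omega_T)$, $\eta\ne0$. The heat flow preserves invariance under these rotations, and $A\nabla v=0$ for every invariant $v$. Thus $U_\kappa(t,r)=U_0(t,r)$ on invariant functions. The solution $u_f$ for $\sigma=\Id$ is invariant, by uniqueness. Therefore $P_\tau u_f$, and with it $\cE(u_f,\cdot)$, does not depend on $\kappa$. So $u_f$ also solves \eqref{nonlocal} for $\sigma_\kappa$, with the same response.
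\end{proof}

\end{document}
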